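# The growth of parapuzzle moduli: optimal bounds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The subject of this paper is the speed at which the parapuzzle of the quadratic family shrinks. A point of the Mandelbrot set lying in a Misiurewicz wake has a principal nest of parapuzzle pieces $\Delta^0\supset\Delta^1\supset\dots$, in which a whole central cascade counts as one level. Put
$$m_l=\operatorname{mod}(\Delta^l\smallsetminus\Delta^{l+1}),\qquad\text{where }\operatorname{mod}\{1<|z|<R\}=\log R .$$
Lyubich [L3, Theorem A] proved that $m_l\ge Bl$, with an unspecified $B>0$ depending on the wake. We replace this by the best possible bounds.

**Theorem A.** *There is a constant $C$, depending only on the wake, such that*
$$m_l\ge \tfrac12\log(l\,2^l)-C,\qquad m_l+2m_{l+1}\ge 2l\log 2-C .$$
*In every wake, both bounds are optimal up to the value of $C$. The second is an equality up to a bounded error exactly when the combinatorics is eventually Fibonacci.*

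The precise statement, for quadratic-like families, is in §5. Summing the second bound and applying the Grötzsch inequality gives:

**Corollary.** $\operatorname{diam}\Delta^l\le 2^{-l^2/3+O(l)}$.

On the real line, anything close to linear growth is rare, and we can say exactly how rare.

**Theorem B.** *For real parameters with infinite principal nest, the moduli $m_l$ grow at least exponentially, with the exception of a set of Hausdorff dimension exactly $1/5$.*

Let us compare these statements with earlier work. Exponential decay of the real scaling factors is due to Lyubich [L1], and linear growth of the dynamical moduli to Lyubich [L2] and Graczyk–Świątek [GS]. Exact rates have been computed for special combinatorics: by Lyubich–Milnor [LM] for the Fibonacci map, by Wenstrom [W], who found $m_l/l\to\frac23\log2$ at the Fibonacci parameter, and by Pérez [P] for $Q$-recurrent maps. Theorem A shows that Wenstrom's rate is the smallest possible on average. It also shows that this rate is *not* the smallest possible level by level. Avila and Moreira [AM1] proved torrential decay of geometry for almost every non-regular real parameter. Theorem B concerns the null set which their theorem leaves aside.

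We take the linear growth of [L2, L3] as our input. Our main tool is a conformal invariant $S_l$, a relative of Lyubich's asymmetric modulus. It doubles along Fibonacci returns, by the mechanism found on the real line in [LM]. We show that every other return multiplies it by more, including central cascades of arbitrary length and complex combinatorics.

Sections 2 and 3 collect the background. The dynamical estimates are in §4. Theorem A is proved in §5, and Theorem B in §6.

## 2. Background

### 2.1. Notations and terminology

A *disc* is a bounded simply connected domain $W\subset\mathbb C$. We write $r_W(z)$ for its conformal radius at $z$, and $R(W)=\sup_W|z|$. The pseudo-hyperbolic distance is $p_W(x,y)=|\phi(y)|$, where $\phi:(W,x)\to(\mathbb D,0)$ is a Riemann map. For $W'\subset W$ put $[W:W']=r_W/r_{W'}$. This is the derivative of any conformal map $W'\to W$, measured in the hyperbolic metric of $W$. The signs $\lesssim,\gtrsim,\asymp$ denote relations up to multiplicative constants.

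The theorems of Koebe and Grötzsch give
$$r_W(x)\asymp\operatorname{dist}(x,\partial W),\qquad r_W(x)\,p_W(x,y)\asymp\min(|x-y|,r_W(x)),\tag{2.1}$$
$$[W:W'](y)\,p_W(x,y)\ge\tfrac14p_{W'}(x,y)\quad(\text{with }p_{W'}=1\text{ if }x\notin W'),\tag{2.2}$$
$$r_W(y)/\operatorname{diam}W'\lesssim e^{\operatorname{mod}(W\smallsetminus W')}\le[W:W'](y),\qquad y\in W'.\tag{2.3}$$
The first relation in (2.3) is $\asymp$ when the modulus is at least 1.

**Lemma 2.1.** *Let $\gamma:W'\to W$ be a double covering of discs with critical point $0$ and critical value $v$. Let $E\subset W\smallsetminus\{v\}$ be a disc and $E'$ a component of $\gamma^{-1}E$. Let $y'\in E'$, $y=\gamma y'$ and $t=p_{W'}(0,y')=p_W(v,y)^{1/2}$. Then*
$$\frac{[W':E'](y')}{[W:E](y)}=\frac{r_{W'}(y')|D\gamma(y')|}{r_W(y)}=\frac{2t}{1+t^2},\qquad [W':E'](y')\ge\tfrac12[W:E](y)^{1/2},\tag{2.4}$$
$$[W':E'](y')\,p_{W'}(x',y')\ge\tfrac13[W:E](y)\,p_W(\gamma x',y)\quad\text{if }p_{W'}(x',y')\le t.\tag{2.5}$$

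*Proof.* In Riemann coordinates $\gamma(z)=z^2$, which gives the equalities. The inequality in (2.4) follows since $t^2[W:E](y)\ge\frac14$. For (2.5) use $p(x'^2,y'^2)=p(x',y')\,p(x',-y')\le 3t\,p(x',y')$. ∎

### 2.2. Separating annuli

Let $X,Y\Subset W$ be disjoint discs. Let $\mathcal M(W;X,Y)$ be the supremum of the total modulus of at most two disjoint annuli in $W\smallsetminus(X\cup Y)$ separating $Y$ from $\partial W$. A $K$-quasiconformal ($K$-qc) map of $W\smallsetminus(X\cup Y)$ changes $\mathcal M$ by a factor of at most $K$. Using round annuli centred at $y\in Y$, and the Grötzsch inequality, we get
$$\log\frac{\operatorname{dist}(y,\partial W)}{\operatorname{diam}Y}-\log\Big(1+\frac{\operatorname{diam}X}{\operatorname{dist}(y,X)}\Big)\le\mathcal M(W;X,Y)\le\operatorname{mod}(W\smallsetminus Y).\tag{2.6}$$

### 2.3. Holomorphic motions

By the $\lambda$-lemma [MSS, Sl], a holomorphic motion over a disc extends to the whole plane, and the logarithm of its dilatation is at most the hyperbolic distance to the base point.

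Suppose a Jordan disc moves holomorphically, and $\lambda\mapsto v(\lambda)$ is a proper section of the resulting tube with winding number one. Then the graph of $v$ meets each leaf once. The *holonomy*, which sends a leaf to the parameter of intersection, is $K$-qc on any open set where the motion is $K$-qc. See [L3, Corollary 2.1, the Remark after it, and §2.3] or [ALS, Lemma 2.1].

## 3. Parapuzzle combinatorics

We recall the construction of [L3, §3]. Fix a proper Douady–Hubbard quadratic-like family $\mathbf f$ with winding number one, and a Misiurewicz wake $O$.

We usually drop the level index $l$. A prime refers to level $l+1$ and a subscript "$-$" to level $l-1$. Derivatives of maps are denoted by $D$.

### 3.1. Return maps and central cascades

At level $l$ there is a first return map $g:\bigcup V_i\to U$. Its central branch $\gamma:V\to U$, where $V=V_0$, is a double covering with critical point $0$ and critical value $v$. The other branches are univalent onto $U$. Put
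$$A=U\smallsetminus\bar V,\qquad \mu=\operatorname{mod}A,\qquad V^{(k)}=\gamma^{-k}U .$$
The *length of the cascade* $N\ge1$ is defined by $v\in V^{(N-1)}\smallsetminus V^{(N)}$. We put
$$\Omega=V^{(N-1)},\qquad U'=V^{(N)},\qquad u=\gamma^{N-1}(v)\in A,\qquad \nu=2^{1-N}\mu .$$
Then $\operatorname{mod}(\Omega\smallsetminus U')=\nu$ and $\operatorname{mod}(V\smallsetminus U')\ge\mu-\nu$.

We use two landing maps.

* $T$ is the first landing map from $U$ to $V$. Each of its domains $L$ lies in a cylinder $\hat L$ of $g$, which is mapped univalently onto $U$.
* The first landing map from $U$ to $U'$ has domains $E$, one of which is $U'$. It is an iterate of the *Bernoulli map*, which equals $g\circ\gamma^k$ on $\gamma^{-k}V_i$ for $i\neq0$ and $0\le k<N$. Each $E$ lies in a cylinder $\hat E$ mapped univalently onto $U$, so $\operatorname{mod}(\hat E\smallsetminus E)=\operatorname{mod}(U\smallsetminus U')\ge\mu$.

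If $E\subset\Omega\smallsetminus U'$, then $\hat E\subset\Omega\smallsetminus U'$. Moreover,
$$\hat E_1\cap E_2=\emptyset\quad\text{if $E_1\ne E_2$ and the itinerary of $E_1$ is at least as long as that of $E_2$.}\tag{3.1}$$
The *centre* of a landing domain or non-central piece is the point which its branch sends to $0$.

Let $E_*$ be the domain containing $v$. The pieces of level $l+1$ are the components of $\gamma^{-1}E$ for $E\subset\Omega$. In particular
$$V'=\gamma^{-1}E_*,\qquad 2\mu'=\operatorname{mod}(\Omega\smallsetminus E_*)\ge\mu,$$
and $\gamma'$ extends to a double covering of $U$ by $\hat V'=\gamma^{-1}\hat E_*\subset U'$. The two components of $\gamma^{-1}U'$ are the *immediate pieces* of level $l+1$. On them $g'=\gamma$.

### 3.2. Parameter tiles

We use the following results of [L2] and [L3, §§3.5–3.7, 4.2, 4.3].

**(P1)** The cylinders of $g$ move holomorphically over the tile $\Delta^l$. Those of the Bernoulli map move holomorphically over the parameter disc $\{v\in\Omega\}$. Each of $\Omega$, $\hat E$ and $E\subset\Omega\smallsetminus U'$ determines a parameter disc, over which $v$ is a proper section of the corresponding tube with winding number one. We have $\Delta^{l+1}=\{v\in E_*\}$, and we put $Q^{l+1}=\{v\in\hat E_*\}$ and $\Pi^l=\{v\in V\}$.

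**(P2)** There is $B=B(O,\operatorname{mod}\mathbf f)>0$ with $\mu_l\ge Bl$ and $\operatorname{mod}(Q^l\smallsetminus\Delta^l)\ge Bl$.

**(P3)** The annulus $A^l$ moves holomorphically over $\Delta^l$, respecting $g$ on the boundaries of the pieces. This motion is the lift by $\gamma_-$ of a motion defined over $Q^l$.

By the $\lambda$-lemma, the motion in (P3) is $K_l$-qc with $K_l=1+O(e^{-Bl})$.

Every tile of positive level contains parameters with infinite nest, so we consider only such parameters. We put $b=B/10$ and always assume $l$ large. In §§4 and 5, constants depend only on $B$ unless stated otherwise.

### 3.3. Simple levels

A level is called

* *simple* if $u$ lies in an immediate piece and $g(u)\in U'$;
* *Fibonacci* if it is simple and $N=1$;
* *short* if $2^N\le\sqrt l$ (so that $\nu\ge B\sqrt l$), and *long* otherwise;
* *exceptional* unless it is both short and simple.

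By (P1), any tile of positive level contains a parameter whose further levels are all simple, with arbitrarily prescribed lengths $N_l$.

## 4. Puzzle geometry

### 4.1. The invariant

Let $\tilde U=\{|z|<e^{bl}R(U)\}$. The branch $\gamma$ extends to a double covering $\hat V\to U_-$, and $\operatorname{mod}(U_-\smallsetminus U)\ge B(l-1)$. So Koebe's theorem gives, on $\gamma^{-1}\tilde U\subset U$,
$$\gamma(z)-v=\mathbf a z^2(1+O(e^{-bl})),\qquad zD\gamma(z)=2(\gamma(z)-v)(1+O(e^{-bl})),\tag{4.1}$$
where $\mathbf a=D^2\gamma(0)/2$. Put $a=|\mathbf a|$. For discs $v\in W\subset\tilde U$,
$$r_{\gamma^{-1}W}(0)^2=r_W(v)/a,\qquad(\operatorname{diam}\gamma^{-1}W)^2\asymp\operatorname{diam}W/a .\tag{4.2}$$

For $y\in V_i$, $i\ne0$, put $h(y)=[U:V_i](y)$. For $y\in L$ put $H(y)=[U:\hat L](y)$. This is the product of $h$ along the orbit of $y$ until it lands in $V$. By (2.4),
$$h\ge\tfrac12e^{\nu_-/2}.\tag{4.3}$$
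For $y\in L\ne V$ define
$$S(y)=e^{2\mu}H(y)\,p_U(y,V)\asymp e^{\mu}\,\frac{\operatorname{dist}(y,\partial A)}{\operatorname{diam}L},\qquad Y(y)=e^{2\mu}H(y)^2\asymp\Big(\frac{r_U(y)}{\operatorname{diam}L}\Big)^2 .\tag{4.4}$$
Both functions are constant on each $L$ up to a bounded factor. Let $S$ and $Y$ be their infima.

By (2.2), $h(y)\,p_U(y,V)\ge\frac14$. Hence $S\ge e^{2\mu}/4$. Also $S(y)\ge S(\hat y)/4$, where $\hat y$ is the last point of the orbit before it lands. So, up to a constant, both infima may be taken over the *one-step* domains, those with $g(L)=V$.

Let $S^0$ and $Y^0$ be the values at the centres of the immediate pieces. Let $S^1$ be the infimum of $S(y)$ outside the two one-step domains containing these centres. Thus $S\asymp\min(S^0,S^1)$.

**Lemma 4.1.** *If $x,y$ lie in distinct domains $L\neq V$, then*
$$e^{2\mu}H(x)H(y)\,p_U(x,y)\gtrsim e^{\nu_-/2}S.$$

*Proof.* Call the left side $S(x,y)$, and write $p=p_U$.

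Suppose first that $x$ and $y$ lie in different pieces. If $x$ is in a non-central piece and $y\notin V$, then (2.2) gives $S(x,y)\ge\frac14H(gx)S$. If $x\in V$, then $S(x,y)\ge S$ by definition.

If the itineraries begin with $k\ge1$ common symbols, then (2.2), applied to the common cylinder, gives $S(x,y)\ge\frac14h(x)S(g^kx,g^ky)$. In view of (4.3), only the case of two one-step domains remains.

If $p(x,y)\ge\frac12\min(p(0,x),p(0,y))$, the claim again follows from (4.3). Suppose not. Then the two domains are not exchanged by the deck involution $\iota$ of $\gamma_-$, because $p(x,\iota x)\ge p(0,x)$ and each domain is small compared with its distance to $0$. So $\gamma_-x$ and $\gamma_-y$ lie in different domains $E$ of level $l-1$. By (3.1), we may assume that the cylinder of $\gamma_-y$ misses $\gamma_-x$. Then (2.5) and (2.2) give $h(y)p(x,y)\gtrsim e^{\mu_-}$, while $e^{2\mu}H(x)\ge S$. ∎

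### 4.2. Passing through one cascade

Put
$$\tau=\min(2^{N-1},bl),\qquad\rho=\frac{\tau|u|}{|D\gamma^{N-1}(v)|},\qquad p=p_\Omega(0,v).$$
Note that $\tau e^\nu\gtrsim l$, since $2^{N-1}\nu=\mu$. Let $S^*=S(u)$ if $T(u)\in U'$, and $S^*=e^\mu S(u)$ otherwise.

**Lemma 4.2.**

(i) *For $y\in E\subset\Omega\smallsetminus U'$ we have $\operatorname{dist}(y,\partial\Omega\cup U')\gtrsim e^{-\nu}S\operatorname{diam}E$. For $y=v$ one may replace $S$ by $S^*$. Also $\rho\gtrsim\tau e^{-\nu}S^*\operatorname{diam}E_*$.*

(ii) $a\,p\,r_\Omega(0)^2\gtrsim e^{2\nu}\rho$.

*Proof.* (i) Let $y_1=\gamma^{N-1}y$ and $E_1=\gamma^{N-1}E\subset L$. Either $T(E_1)=U'$, or $T(E_1)$ is a landing domain whose cylinder lies in $V$. In the second case its diameter is $\lesssim e^{-\mu}\operatorname{diam}U'$. Since $\operatorname{diam}U'\lesssim e^{\nu-\mu}\operatorname{diam}V$, formula (4.4) gives
$$\operatorname{dist}(y_1,\partial A)\gtrsim e^{-\nu}S(y_1)\operatorname{diam}E_1,$$
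with an extra factor $e^\mu$ in the second case. The largest round disc in $A$ centred at $y_1$ pulls back univalently into $\Omega\smallsetminus U'$. Koebe's theorem and $\operatorname{dist}(u,\partial A)\le|u|$ finish the proof.

(ii) Rescale so that $a=1$. We first show that for $N\ge2$
$$|v|\ge\rho/4,\qquad r_\Omega(0)^2\ge\rho/4 .\tag{4.5}$$
Since $v\in V$, we have $r_V(0)^2=r_U(v)\asymp r_U(0)\ge e^\mu r_V(0)$. Hence $|u|\gtrsim r_V(0)\gtrsim e^\mu$. By (4.1), $|\gamma z|\ge|z|^2/2$ when $z\in V$ and $|z|\ge\max(10,|v|)$. It follows that the critical values $v,\dots,\gamma^{N-2}v$ of $\gamma^{N-1}$ are $O(|u|^{1/2})$.

So these values are all surrounded by the annulus $\{|\log|z/u||<bl\}\subset\tilde U$. Its preimage under $\gamma^{N-1}$ is therefore a single annulus, covering it with degree $2^{N-1}$. Thus the inverse branch of $\log\gamma^{N-1}$ sending $\log u$ to $v$ is univalent on the disc of radius $\tau$. Its image contains $\{|z-v|<\rho/4\}$. This disc omits $0$, and its $\gamma$-preimage lies in $\gamma^{-N}\tilde U\subset\Omega$. By (4.2), this proves (4.5). For $N=1$ we have $|v|=\rho$ and $\nu\ge1$.

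Next, $r_\Omega(0)^2\gtrsim e^{2\nu}\rho$. For $\nu<1$ this is (4.5). For $\nu\ge1$,
$$r_\Omega(0)^2\asymp e^{2\nu}(\operatorname{diam}U')^2\asymp e^{2\nu}\operatorname{diam}\Omega\ge e^{2\nu}|v| .$$
This settles the case $p\ge\frac12$.

If $p<\frac12$, then $p\,r_\Omega(0)\asymp|v|\gtrsim\rho$. Also $r_\Omega(0)\ge e^\nu r_{U'}(0)\asymp e^\nu r_\Omega(0)^{1/2}$, so $r_\Omega(0)\gtrsim e^{2\nu}$. ∎

**Proposition 4.3.** *We have*

(a) $(S^0)'\gtrsim\tau^{1/2}S^*$;

(b) $S'\gtrsim\tau^{1/2}S$;

(c) $(S^1)'\gtrsim\min(e^{\nu/2},e^{\nu_-/2})\,S$;

(d) $Y'\gtrsim\tau e^\nu S$.

*Proof.* Write $e(E)=\exp\operatorname{mod}(\Omega\smallsetminus E)$, so that $e^{2\mu'}=e(E_*)\asymp r_\Omega(v)/\operatorname{diam}E_*$.

*Immediate centres.* At such a point, (2.4) gives $h'\asymp\sqrt p\;r_\Omega(0)/r_{U'}(0)$. Its $p_{U'}$-distance to $V'$ is $\asymp\sqrt p$ by (2.5), because $0\notin\hat E_*$. By (4.2),
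$$(Y^0)'\asymp\frac{a\,p\,r_\Omega(0)^2}{\operatorname{diam}E_*},\qquad (S^0)'\asymp\Big((Y^0)'\cdot\frac{p\,r_\Omega(v)}{\operatorname{diam}E_*}\Big)^{1/2}.\tag{4.6}$$
Lemma 4.2 and (2.1) give $(Y^0)'\gtrsim\tau e^\nu S^*$ and $p\,r_\Omega(v)/\operatorname{diam}E_*\gtrsim e^{-\nu}S^*$. This proves (a).

*Arbitrary points.* Let $y'$ lie in a non-central piece, and let $y=\gamma y'\in E$. By (2.5),
$$\tilde S(y'):=e^{2\mu'}h'(y')\,p_{U'}(y',V')\gtrsim e(E_*)\,e(E)\,p_\Omega(E_*,E).$$
There are three cases.

* If $E=U'$, then $e(E)=e^\nu$, and the right side is $\gtrsim S$ by Lemma 4.2(i).
* If $E\ne U'$ and $N=1$, it is $\gtrsim e^{\nu_-/2}S$ by Lemma 4.1.
* If $E\neq U'$ and $N\ge2$, then by (3.1) one of the two domains satisfies $e(\cdot)\,p_\Omega(E_*,E)\gtrsim e^\mu$. The other satisfies $e(\cdot)\gtrsim e^{-\nu}S$. So the right side is $\gtrsim e^{\mu/2}S$.

For one-step domains $S'(y')=\tilde S(y')$, and (b) follows from this and (a). For longer itineraries $S'(y')\gtrsim e^{\nu/2}\tilde S(y')$ by (4.3), and (c) follows.

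Finally, for a one-step domain with $E\ne U'$, (2.4) gives
$$Y'(y')\ge e(E_*)\,p_\Omega(v,y)\,e(E)^2\gtrsim e^\mu S\gtrsim\tau e^\nu S .$$
Together with the bound on $(Y^0)'$, this is (d). ∎

### 4.3. Strings of simple levels

Proposition 4.3 loses a constant at each step, which we cannot afford along simple levels. There we use $w_l=a_l|v_{l-1}|$.

**Lemma 4.4.** *There is a constant $\nu_*$ such that, at a simple level with $\nu\ge\nu_*$,*
$$w'=2^Nw\,\exp O(Ne^{-bl}+e^{-\nu}).$$

*Proof.* Rescale so that $a=1$, and put $z_k=\gamma^kv$. Here $\gamma'=\gamma_-\circ\gamma^N$, so $a'=|D\gamma^{N-1}(v)\,D\gamma_-(u)|$.

Let $N\ge2$. From $e^\mu\lesssim|u|\le(3\max(1,|v|))^{2^{N-1}}$ we get $|v|\gtrsim e^\nu$. Hence $|z_{k+1}|\ge|z_k|^2/2$. By (4.1),
$$z_kD\gamma(z_k)=2z_{k+1}\big(1+O(e^{-bl}+|v/z_{k+1}|)\big).$$
Thus $vD\gamma^{N-1}(v)=2^{N-1}u$ up to the stated error. For $N=1$ this is trivial.

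Since $\gamma_-u\in V$ and $v_-\notin U$, we also have $|uD\gamma_-(u)|=2|v_-|(1+O(e^{-bl}))$. Multiplying the two relations proves the lemma. ∎

**Lemma 4.5.** *If the levels $k,\dots,l-1$ are short and simple, then*
$$S^0_l\gtrsim S^0_k\prod_{j=k}^{l-1}2^{(N_j+1)/2},$$
*with a constant independent of $l-k$.*

*Proof.* For $l\le k+2$ use Proposition 4.3(a). In general we must control the shape of $\Omega$. Put
$$\alpha=\frac{R(\Omega)}{r_\Omega(0)},\qquad\beta=\frac{R(\Omega)}{r_\Omega(v)},\qquad\varphi=\frac{|v|\sqrt\beta}{p\,r_\Omega(0)} .$$
Since $\operatorname{diam}E_*\asymp(a/a')\operatorname{diam}U'$, formulas (4.6) and (4.2) give
$$(S^0)'\asymp w'/\varphi .\tag{4.7}$$
The Schwarz lemma and Koebe's theorem give $\frac14p\max(r_\Omega(0),r_\Omega(v))\le|v|\le pR(\Omega)$. Consequently
$$1\lesssim\varphi\le\alpha\sqrt\beta\le\alpha\beta\lesssim\varphi^4 .\tag{4.8}$$

We claim that at a short simple level
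$$\alpha\lesssim\sqrt{\beta_-},\qquad\beta\lesssim2^{N-1}\alpha_- .\tag{4.9}$$
The ratio $R(W)/r_W(0)$ is $\asymp\sqrt{\beta_-}$ for $W=U$, by (4.2). Passing from $V^{(i)}$ to $V^{(i+1)}$, $i\le N-2$, replaces it by its square root up to a constant, because $v$ is hyperbolically close to $0$ in $V^{(i)}$. This proves the first bound.

For the second, let $W\ni0,v$, let $W'=\gamma^{-1}W$ and let $z\in W'$. By (2.4), (4.1) and $p_{W'}(0,z)\ge|z|/R(W')$,
$$\frac{R(W')}{r_{W'}(z)}\le2\Big(1+\frac{|v|}{R(W)}+O(e^{-bl})\Big)\frac{R(W)}{r_W(\gamma z)} .$$
Apply this first at level $l-1$, with $W=\Omega_-$ and $z=u$. As $\gamma_-u\in V$, we get $R(U)/r_U(u)\lesssim\alpha_-$. Then apply it $N-1$ times along the cascade, where $|v|/R(W)\lesssim e^{-\nu}$. This proves (4.9).

Now put $\theta_j=\alpha_j\sqrt{\beta_j}\,\prod_{i=k}^j2^{(1-N_i)/2}$. By (4.8) and (4.9),
$$\theta_{k-1}\lesssim\varphi_{k-1}^4,\qquad\theta_k\lesssim\varphi_{k-1}^2,\qquad\theta_{j+2}\lesssim\sqrt{\theta_j}.$$
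Hence $\theta_j\lesssim\varphi_{k-1}$ uniformly for $j\ge k+2$. So $\varphi_{l-1}\lesssim\varphi_{k-1}\prod_{j=k}^{l-1}2^{(N_j-1)/2}$.

The errors in Lemma 4.4 are summable over short levels, so $w_l\asymp w_k\prod_{j=k}^{l-1}2^{N_j}$. Now apply (4.7). ∎

### 4.4. Growth of the invariant

Let $\omega_j=2$ for a Fibonacci level, $\omega_j=2^{3/2}$ for any other short simple level, and $\omega_j=j^{1/20}$ for an exceptional level.

**Theorem 4.6.** *For all large $n$ and all $l\ge n$,*
$$S_l\gtrsim\min_{0\le i\le3}S_{n-i}\cdot\prod_{j=n}^{l-1}\omega_j .$$
*In particular $S_l\gtrsim2^l$. Moreover, $Y_{l+1}\gtrsim lS_l$ and $e^{4\mu_{l+2}}\gtrsim lS_l$.*

*Proof.* Put $F_k=k^{1/4}\min(S_{k-1},S_{k-2},S_{k-3})$.

We have $S^1_k\gtrsim k^{1/4}\min(S_{k-1},S_{k-2})\ge F_k$. This follows from Proposition 4.3(c) if the levels $k-1$ and $k-2$ are short, and from (b) otherwise.

If the level $k-1$ is exceptional, then (a) gives $S^0_k\gtrsim F_k$ as well. Indeed, either this level is long, or at this level $S^*\ge\min(S^1,e^\mu S)$.

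Let $l>n$. If $S^1_l\le S^0_l$, put $k=l$. Otherwise take the least $k\ge n$ such that the levels $k,\dots,l-1$ are short and simple, and apply Lemma 4.5. In either case,
$$S_l\gtrsim F_k\prod_{j=k}^{l-1}\omega_j\quad\text{with }k>n,\qquad\text{or}\qquad S_l\gtrsim S_n\prod_{j=n}^{l-1}\omega_j .$$
Since $\omega_{k-1}\omega_{k-2}\omega_{k-3}\le k^{3/20}=o(k^{1/4})$, the first alternative says that $S_l/\prod_{j<l}\omega_j$ is at least the same ratio at one of the levels $k-1,k-2,k-3$. No constant is lost, and induction proves the first assertion.

The bound on $Y$ is Proposition 4.3(d). If $N=1$, then $e^{4\mu'}\asymp Y(v)\ge Y$. If $N\ge2$, then $e^{2\mu'}\gtrsim e^{-\nu}S$ and $\mu'\ge\nu$, so $e^{3\mu'}\gtrsim S$. Applied at level $l+1$, these give the last assertion. ∎

## 5. Parapuzzle geometry

Put $\pi_l=\operatorname{mod}(\Delta^l\smallsetminus\Pi^l)$.

**Theorem A.** *Let $\mathbf f$ be a proper DH quadratic-like family with winding number one, and $O$ a Misiurewicz wake.*

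(i) *There is $C=C(O,\operatorname{mod}\mathbf f)$ such that, for every $\lambda\in M(\mathbf f)\cap O$ and every $l\ge1$ for which the moduli are defined,*
$$m_l\ge\tfrac12\log(l2^l)-C,\qquad\pi_l\ge\tfrac14\log(l2^l)-C,\qquad m_l+2m_{l+1}\ge2l\log2-C .$$

(ii) *If all but finitely many levels of an infinite nest are Fibonacci, then $m_l=\frac23l\log2+O(1)$. For every other infinite nest, $m_l+2m_{l+1}-2l\log2\to\infty$.*

(iii) *For every tile of positive level there is $C'$ such that, for each large $l$, some parameter in the tile satisfies*
$$m_l\le\tfrac12\log(l2^l)+C',\qquad \pi_{l+1}\le\tfrac14\log(l2^l)+C'.$$
*If $C'$ is replaced by any given sequence tending to infinity, a single parameter satisfies both inequalities for infinitely many $l$.*

### 5.1. Transfer to the parameter plane

**Lemma 5.1.** *With $K=K_l$, we have $\mu/K\le\pi_l\le K\mu$, and*

(a) $Km_l\ge\min(\log S,\frac12\log Y)-C$ *if $N=1$;*

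(b) $Km_l\ge\log S-C$ *if $N\ge2$;*

(c) $m_l\le2K\mu'+C$ *if the level is Fibonacci.*

*Proof.* The holonomy of (P3) maps $A$ onto $\Delta^l\smallsetminus\Pi^l$, which gives the bounds on $\pi_l$.

Let $L\subset V_j$ be the one-step domain through which the orbit of $u$ first enters $V$, and let $y\in L$. Inside $V_j\smallsetminus L$, replace the motion by its pullback under $g$. We obtain a $K$-qc motion of $U\smallsetminus(V\cup L)$ over $\Delta^l$.

(a) Pull this motion back along the orbit from $v$ to $L$, and apply the holonomy of the resulting cylinder. This gives $Km_l\ge\mathcal M(U;V,L)$. By (2.6) and (4.4), the right side is at least $\frac12\log Y(y)-C$ if $\operatorname{dist}(y,V)\ge\operatorname{diam}V$, and at least $\log S(y)-C$ otherwise.

(b) By (4.4), there is a round disc in $A$ which surrounds $L$ with modulus at least $\log S-\mu-C$. Over $\{v\in\Omega\}\subset\Pi^l$, its motion lifts by $\gamma^{N-1}$. The holonomy gives an annulus in $\Pi^l$ around $\Delta^{l+1}$. Add its modulus to $\pi_l$.

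(c) Here $L=E_*$, and its centre $x$ satisfies $|x|^2/R(V)^2\asymp|v_-|/\operatorname{diam}(E_*)_-\gtrsim e^{\mu_-}$. So $V$ is surrounded by an annulus of large modulus which separates it from $L$. By holonomy the same holds for $\Pi^l$ and $\Delta^{l+1}$, whence $\operatorname{dist}(\Pi^l,\Delta^{l+1})\ge\operatorname{diam}\Pi^l$. By (2.6),
$$m_l-C\le\mathcal M(\Delta^l;\Pi^l,\Delta^{l+1})\le K\mathcal M(U;V,L)\le2K\mu' .\qquad∎$$

### 5.2. Proof of Theorem A

Since $l(K_l-1)\to0$, the factors $K_l$ change bounds of order $l$ only by $o(1)$. Boundedly many initial levels are absorbed in $C$.

(i) The first two bounds follow from Theorem 4.6 and Lemma 5.1. For the third, put $s=\log S_l$ and $K=\max(K_l,K_{l+1})$.

If $N_l\ge2$, then $Km_l\ge s-C$ and $2Km_{l+1}\ge s-C$.

If $N_l=1$, then $\frac12\log Y_l\ge s-\mu_l$ by definition, and $\log Y_{l+1}\ge s+\mu_l-C$ by Proposition 4.3(d). Also $2\log S_{l+1}\ge 2s-C\ge s+\mu_l-C$.

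In both cases
$$K(m_l+2m_{l+1})\ge2\log S_l-C ,\tag{5.1}$$
and (i) follows.

(ii) If infinitely many levels are not Fibonacci, then $S_l/2^l\to\infty$ by Theorem 4.6, and (5.1) applies.

For upper bounds, suppose the level $l+1$ is Fibonacci. By (4.6), together with $p\,r_\Omega(0)\le4|v|$ and $r_\Omega(0)\lesssim e^\nu\operatorname{diam}U'$,
$$e^{4\mu_{l+2}}\asymp Y^0_{l+1}\lesssim w_{l+1}e^{\nu_l}.\tag{5.2}$$
Along Fibonacci levels $w_l\asymp2^l$, with constants now depending on the initial tile. Hence $4\mu_{l+2}\le l\log2+\mu_l+O(1)$, and so $\mu_l\le\frac13l\log2+O(1)$. Lemma 5.1(c) gives $m_l\le\frac23l\log2+O(1)$. The third bound in (i) then gives the reverse inequality.

(iii) Continue the given tile by Fibonacci levels, except for one simple level $n$ with
$$\frac{Bn}{2\nu_*}<2^{N_n-1}\le\frac{Bn}{\nu_*} .$$
We have just seen that $\mu_n=O(n)$, so $\nu_*\le\nu_n=O(1)$. Lemma 4.4 gives $w_{n+1}\asymp n2^n$. By (5.2), $4\mu_{n+2}\le\log(n2^n)+O(1)$. Lemma 5.1 now gives both inequalities for $l=n+1$.

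To obtain a single parameter, repeat the construction inside the resulting tile. Each time, choose $n$ so large that the given sequence exceeds the current constant. ∎

## 6. Application to the dimension problem

Now $f=P_c:z\mapsto z^2+c$, and $c$ is real with infinite nest. Let $I=U\cap\mathbb R$ and $J=V\cap\mathbb R$. Let $|\Delta|$ be the length of the real trace of a tile, and put $\Lambda_l=\log a_l$.

Normalize the central branch:
$$\Gamma(z)=\mathbf a\,\gamma(z/\mathbf a)=t+z^2+\dots,\qquad t=\mathbf av .$$
It is convex on $\mathbf aJ$. Since its critical orbit escapes, either $t\ge\frac14-o(1)$ (a *low* level) or $t\le-2+o(1)$ (a *high* level). The immediate pieces of the next level are real exactly when the level is high.

A level is a *gate* if $0<t\le1$. At a gate we put $Z=(\min_x(\Gamma x-x))^{-1/2}$. At other levels $Z=1$.

Let $t_k=\Gamma^k(t)$ and $t_{-1}=0$. At a low level, convexity gives
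$$\frac{t_k-t_{k-1}}{t}\le D\Gamma^k(t)\le\frac{t_{k+1}-t_k}{t_1-t}\tag{6.1}$$
while the orbit stays in $\mathbf aJ$. At a gate, $\Gamma x-x\asymp Z^{-2}+(x-x_0)^2$ for some $x_0$. So the orbit takes $\asymp Z$ steps to reach $10$, and then $\log_2\log|\mathbf au|+O(1)$ steps to reach $\mathbf au$. At a high level, $|D\Gamma(t_k)|\ge\max(3.9,|t_{k+1}/t_k|)$. Comparing sums with integrals, we obtain in all cases
$$|D\Gamma^k(t)|\gtrsim|t_k/t|\ \ \text{ if }|t_k|\ge10,\qquad\sum_{k<N}\frac1{D\Gamma^k(t)}\asymp\sum_{k<N}\frac1{|D\Gamma^k(t)|}\asymp Z^3 .\tag{6.2}$$

### 6.1. Real branches

Let $\varepsilon\ge|I|/2$ be the largest number with the following property. Along every real non-central branch $f^m$ of $g$, the pullback of $(-\varepsilon,\varepsilon)$ lies in $I$ and avoids $J$ at the times $0,\dots,m-1$. Put $q=a\varepsilon$. By (4.1) and (4.2),
$$q\ge a|I|/2\gtrsim e^{2\mu},\qquad\varepsilon/|J|\gtrsim\sqrt q .\tag{6.3}$$

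From now on, a *centre* is a real centre $x$ of a domain $E=E_x$. Its *order* is the time $m$ at which it lands at $0$, and $D_x=|Df^m(x)|$. Let $x_*$ be the centre of $E_*$, and $D_*=D_{x_*}\asymp a'/a$.

By induction on the itinerary, for $x\ne0$ the interval $(-\varepsilon,\varepsilon)$ pulls back diffeomorphically to an interval $K_x\ni x$. This interval lies in the same annulus $V^{(k)}\smallsetminus V^{(k+1)}$ as $x$, and it avoids $I'$ before time $m$. So if $y\ne x$ is a centre whose order does not exceed that of $x$, then
$$K_x\cap E_y=\emptyset,\qquad|x-y|\,D_x\gtrsim\varepsilon,\tag{6.4}$$
the second relation by the real Koebe principle. Taking $y=0$ gives $D_x\gtrsim\varepsilon/|x|\gtrsim1$.

**Lemma 6.1.** *Let $G$ be the minimum of $D_*$ and of the numbers $D_*D_y|x_*-y|/\varepsilon$, where $y$ ranges over the centres in $\gamma(I')$ of smaller order than $x_*$. Then:*

(i) $q'/q\gtrsim G\gtrsim1$;

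(ii) *at a gate, $q'\gtrsim q^2$;*

(iii) $a'\gtrsim a$, $\ a''\gtrsim a\sqrt q$, *and* $\ \dfrac{a'|I|}{a|I'|}\lesssim q'^3$.

*In particular $\Lambda_l\gtrsim l^2$.*

*Proof.* A real branch of level $l+1$ comes from a centre $y\in\gamma(I')$. A number $\varepsilon'\le\varepsilon/2$ is admissible for this branch if the pullback of $(-\varepsilon',\varepsilon')$ to $y$ stays in $\Omega\smallsetminus E_*$.

If the order of $y$ is at least that of $x_*$, this is automatic by (6.4). Otherwise $\operatorname{dist}(y,E_*)\asymp|x_*-y|$, and it suffices that $\varepsilon'$ be a small multiple of $D_y|x_*-y|$. So $q'/q\gtrsim G$.

By (6.4), the term of $G$ indexed by $y$ is $\gtrsim D_y\gtrsim1$. This proves (i).

At a gate, $0\notin\gamma(I')$. All points of $\gamma(I')$ are $O(1/a)$, because $\gamma v\notin\Omega$. So $D_y$ and $D_*$ are $\gtrsim q$, which is (ii).

Next, $a'/a\gtrsim\varepsilon/|v|\gtrsim1$, and $a''\gtrsim q'/|v'|\gtrsim q/|J|\gtrsim a\sqrt q$.

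Finally, $K_{x_*}\subset\Omega$ gives $a'|I'|^2\gtrsim\varepsilon$, so $\varepsilon/|I'|\lesssim q'$. Thus $|I|/|I'|\lesssim q'$, and $a'/a=q'\varepsilon/(q\varepsilon')\lesssim q'^2$. ∎

**Lemma 6.2.** $\max_{j\le l}\log q_j=(1+o(1))\log q_l$.

*Proof.* By Theorem 4.6 and (6.3), the number of exceptional levels below $l$ is $o(\log S_{l-2})=o(\log q_l)$. Each of them loses at most a bounded factor in $q$. It remains to show the same for a whole string of short simple levels $k,k+1,\dots$.

Let $j>k$ belong to the string. Its immediate pieces are real, so the level $j-1$ is short and high. Hence $|\gamma_-(I)|\gtrsim e^{\nu_-}|I|$. Each real landing domain of level $j-1$ has length $\lesssim|I|$. So all real pieces of level $j$ have length $\lesssim e^{-\nu_-/2}|I|$, and $D_y$ is large for every centre $y\neq0$.

The term $y=0$ of $G$ is $\asymp w_{j+1}/q_j$. Therefore $q_{j+1}\ge\min(q_j,w_{j+1}/C)$. By Lemma 4.4 and (6.4), $w_{j+1}\gtrsim w_{k+1}\gtrsim q_k$. So $q_{j+1}\gtrsim q_k$ uniformly along the string. ∎

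**Lemma 6.3.** *If $\Lambda_l$ grows at least exponentially, then so does $m_l$.*

*Proof.* Let $\kappa=R(U)/r_U(0)$. We claim that $\log\kappa\lesssim\mu'+\mu''$.

If $N\ge2$, then $e^{2\mu'}\gtrsim R(V)/R(V^{(2)})\gtrsim\sqrt\kappa$ by (4.2).

If $N=1$, then $D_*\gtrsim1$ gives $e^{2\mu'}\gtrsim H(v)\gtrsim r_U(v)/r_U(0)$. Also $\kappa'^2\asymp R(U)/r_U(v)$. So $\kappa\lesssim e^{2\mu'}\kappa'^2$, and it suffices to show that $e^{2\mu''}\gtrsim\sqrt{\kappa'}$. For $N'\ge2$ this was just done. For $N'=1$ it holds because, by (2.4), $h'\ge\frac12[U:V](0)^{1/2}\ge\frac12\sqrt{\kappa'}$ at the centre of every non-central piece. The claim is proved.

Now $R(U)/R(U')\lesssim\kappa e^{2\mu'}$ and $R(U^{l+1})\lesssim a_l^{-1/2}$. Therefore $\max_{j\le l+2}\mu_j\gtrsim\Lambda_l/l$. Since $S\ge e^{2\mu}/4$ and $\mu'\ge\mu/2$, Theorem 4.6 shows that $\log S_l$ and $\log Y_l$ grow exponentially. Apply Lemma 5.1. ∎

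### 6.2. Lengths of real tiles

Put $\eta_l=1+e^{-bl/2}\Lambda_{l+1}$. By Lemma 6.1, $\sum_{j<l}\eta_j=o(\Lambda_l)$.

**Lemma 6.4.** *We have*
$$\log\frac{|\Delta^l|}{|\Delta^{l+1}|}=\log\frac{a'|I|}{a|I'|}+3\log Z+O(\eta_l).$$
*The real parameters in $\Delta^l$ with $Z\ge Z_0$ lie in an interval of length $\lesssim Z_0^{-2}|\Delta^l|$.*

*Proof.* Let $\xi_n(c)=P_c^n(0)$. At a superattracting parameter of period $n$ put
$$\sigma=\frac{|d\xi_n/dc|}{|DP_c^{n-1}(c)|}.$$
Let $c_l\in\Delta^l$ be the parameter with $v=0$. We shall compare $\sigma(c_{l+1})$ with $\sigma(c_l)$.

*Charts.* Suppose that, over the parameter disc of a cylinder, $\xi_n$ has winding number one in the tube $U^l$ or $U^{l-1}$. Suppose this tube contains $\{|z|<M_1|\psi(c)|\}$, where $\psi\ne0$ is holomorphic and $M_1\gtrsim e^{bl/2}$. By the argument principle, $s=\xi_n/\psi$ is a conformal coordinate with range $|s|<M_1$.

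Let $x(c)$ be a precritical point, holomorphic in this chart, with $|x|\le|\psi|$. Then $\xi_n=x$ has exactly one solution. At this solution the chain rule gives
$$\sigma=\Big|1-\frac{d(x/\psi)}{ds}\Big|\cdot\Big|\frac{ds}{dc}\Big|\cdot\frac{|\psi|}{|DP_c^{n-1}(c)|}.$$
The first factor is close to 1, by Cauchy's estimate. The second is almost constant for bounded $s$, by Koebe's theorem. The third is bounded on $|s|<M_1/2$ by the Schwarz lemma, and its logarithm is harmonic. In our applications this logarithm is $O(\Lambda_{l+1})$ at the given parameter. So Harnack's inequality yields:

$(*)$ *The values of $\log\sigma$ at this solution and at $s=0$ differ by $O(\eta_l)$.*

To build charts, take a point of the core curve of $A^{l-1}$ which lies in no piece. Let $\zeta(c)$ be its leaf under (P3), and put $M=e^{bl}$. The two halves of $A^{l-1}$ keep large moduli, so over $\Delta^{l-1}$
$$U^l\subset\{|z|<|\zeta|/M\},\qquad\{|z|<M|\zeta|\}\subset U^{l-1}.$$
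The *first chart* is $\{c\in Q^l:|v|<|\zeta|\}$, with $\psi=\zeta/M$. The endpoints of $I$ are holomorphic and non-zero on it. Harnack's inequality gives
$$|\Delta^l|=\frac{|I|}{a\,\sigma(c_l)}\,e^{O(1+\Lambda_l/M)} .\tag{6.5}$$

By Koebe's theorem, $\hat V\subset U$ contains a round disc about $0$ of radius $\asymp|M\zeta/\mathbf a|^{1/2}$. So each cylinder of level $l$ has a *second chart*, with $\psi=C(\zeta/\mathbf a)^{1/2}$ for a large constant $C$. In it $V\subset\{|z|<|\psi|\}$.

*The case $N=1$.* The following splitting is modelled on the "gape" construction of Avila and Moreira [AM2].

A non-central inverse branch of $g$ continues holomorphically over the first chart, unless its piece lies in $\hat V$ and $v$ enters the landing domain $E=\gamma(V_i)$ of level $l-1$ somewhere in that chart. Call such a piece *inner*. The centre of $E$, divided by $\zeta$, omits $0$ and $1$ on $\{|v|<M|\zeta|\}$. By Schottky's theorem it is bounded on the first chart. Hence the inner pieces lie in the disc $\{|z|<|\psi|\}$ of the second chart.

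Cut the itinerary of $v$ just before its first inner piece, if there is one. Apply $(*)$ to the initial part in the first chart, and to the remainder in the second chart. We get $\log\sigma(c_{l+1})=\log\sigma(c_l)+O(\eta_l)$.

*The case $N\ge2$.* Let $P=|\mathbf a\zeta|(c_l)$. This number is large, since $\hat V\subset U$ forces $|\mathbf a\zeta|\gtrsim M$ on the first chart. By Harnack's inequality, $\mathbf a\zeta$ is almost constant where $|v/\zeta|<P^{-1/4}$. So $t=\mathbf av$ is a conformal coordinate for $|t|<P^{3/4}/2$. In this coordinate
$$\Delta^l\supset\{|t|<\sqrt P\},\qquad \Pi^l\subset\{|t|\lesssim\sqrt{P/M}\}.$$
The estimates of Koebe and Cauchy give
$$\Gamma(z)=t+z^2+O(z^4/P),\qquad\partial_t\Gamma(z)=1+O(z^4P^{-7/4}).$$
In particular, $Z^{-2}$ increases in $t$ with speed $\asymp1$ at gates. This proves the last assertion of the lemma.

Let $x(t)$ be $\mathbf a$ times the centre of the domain $L\ni u$. Let $\tilde c$ be the real parameter with the given cascade at which $t_{N-1}=x$.

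On $|t|<\sqrt P$ we have $0<|x|<P$, and at $\tilde c$ we have $|x|\gtrsim t^2$. So Harnack's inequality gives, at $\tilde c$,
$$|dx/dt|\lesssim|x|P^{-1/2}\log(P/t^2)=o(|x/t|)=o(|D\Gamma^{N-1}(t)|).$$
On the other hand, by (6.2),
$$\frac{dt_{N-1}}{dt}=D\Gamma^{N-1}(t)\sum_{k<N}\frac{1+O(t_k^2P^{-7/4})}{D\Gamma^k(t)}\asymp D\Gamma^{N-1}(t)\,Z^3 .$$
Here the errors are relatively small for $|t_k|\le P^{3/4}$, and the remaining errors sum to $O(P^{-1/4})$.

The values of $Z$ at $\tilde c$ and at $c$ are comparable, since the passage times through the gate differ by $O(1)$. Hence
$$\log\sigma(\tilde c)=\log\sigma(c_l)+3\log Z+O(\eta_l).$$
The rest of the itinerary starts in $V$. So $(*)$, applied in the second chart around $\tilde c$, allows us to replace $\tilde c$ by $c_{l+1}$.

In both cases (6.5) completes the proof. ∎

### 6.3. Counting real tiles

Fix a real tile of a large level $l_0$; there are countably many. The *type* of a parameter at level $l$ is the list of integer parts of $\Lambda_j$, $\log\varepsilon_j$ and $\log Z_j$, for $l_0\le j\le l$.

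**Lemma 6.5.** *The number of tiles of level $l+1$ in $\Delta^l$ which contain a real parameter of a given type is at most*
$$Z\,(q'/q)^C\,\Lambda'^{\,C}e^{C\eta_l}.$$

*Proof.* We first explain how to compare different parameters. A real inverse branch of $g$ continues holomorphically over any disc in $Q^l$ that contains $\Delta^l\cap\mathbb R$ and meets no other real tile of level $l$. By (3.1) and (P2), each other real tile in $Q^l$ is small compared with its distance to $\Delta^l$. So we may use the round disc with diameter $\Delta^l\cap\mathbb R$.

On this disc, let $x\ne y$ be real centres of domains $L$. The functions $-\log|x-y|$ and $\log D_x$ are harmonic. They are bounded below by $-C\Lambda$, since $D_x\gtrsim r_U(0)\gtrsim1/a$. By Harnack's inequality, wherever they are $O(\Lambda')$, they change by $O(1)$ over hyperbolic distance $1/\Lambda'$.

When $Z=1$, Lemma 6.4 places the tiles to be counted within hyperbolic distance $O(\Lambda')$ of the midpoint of the disc. So, at the cost of a factor $O(\Lambda'^2)$, we may count centres at a single parameter of the given type. Put $G_1=Cq'/q$, so that $G\le G_1$.

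*Let $N=1$.* By (6.4), there are $O(G_1)$ centres $y$ with $D_y\lesssim G_1$. This covers the case $G=D_*$. Otherwise there is such a $y$ with $|x_*-y|\lesssim G_1\varepsilon/D_*$. The type fixes $D_*$ up to a constant, so (6.4) leaves $O(G_1)$ choices of $x_*$ for each $y$.

*Let $N\ge2$ and $G_1\ge q^{1/4}$.* Compare the two lengths in Lemma 6.4 and use Lemma 6.1(iii). The count is at most $Zq'^3e^{C\eta_l}$, and $q'\le G_1^5$.

*Let $N\ge2$ and $G_1<q^{1/4}$.* Every non-zero centre $y\in J$ has $D_y\gtrsim\sqrt q$. So $G$ is attained at $y=0$. Thus the level is high and $D_*|v|\lesssim G_1\varepsilon$.

By (6.2) and (6.4), the orbit of $u$ then enters $I'$ at its first visit to $J$. Moreover, the centre $x$ of $L\ni u$ satisfies $|x|D_x\lesssim G_1\varepsilon$. By (6.4) there are $O(G_1)$ such $x$ in each of the $O(\Lambda')$ dyadic ranges of $D_x$. The tile is determined by $x$ and by $N\lesssim\Lambda'$. ∎

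### 6.4. Proof of Theorem B

**Upper bound.** Put
$$X_l=\sum_{l_0\le j<l}\log Z_j,\qquad y_l=\log q_l,\qquad\ell_l=\tfrac12\Lambda_l+3X_l+2\log Z_l .$$
By Lemmas 6.4 and 6.5, the parameters of a given type at level $l$ are covered by $\exp(X_l+Cy_l+o(\ell_l))$ intervals of length $\lesssim e^{-\ell_l}$. We used that $l\log\Lambda_l=o(\Lambda_l)$, which holds because $\Lambda_l\gtrsim l^2$. For the same reason, there are only $e^{o(n)}$ types with $\ell_l\le n$.

Fix $s\in(\frac15,\frac13)$. It follows that the parameters with $X_l+Cy_l\le s\ell_l$ for infinitely many $l$ form a set of dimension at most $s$. Any other parameter satisfies, for large $l$,
$$\tfrac14\Lambda_l+X_{l+1}\le\varrho X_l+C'y_l,\qquad\varrho=\frac{1-s}{2s}<2 .\tag{6.6}$$

Let $\hat y_l=\max_{j\le l}y_j$. The sequence $X_l$ changes only at gates. At a gate, $\hat y_{l+1}\ge(2-o(1))\hat y_l$ by Lemmas 6.1(ii) and 6.2. Since $\varrho<2$, inequality (6.6) shows that $X_l/\hat y_l$ is bounded.

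Applying (6.6) again gives $\Lambda_l\lesssim y_l$. By Lemma 6.1(iii), $\Lambda_{l+2}\ge(1+\theta)\Lambda_l$ for some $\theta>0$ and all large $l$. By Lemma 6.3, $m_l$ grows at least exponentially. Now let $s\downarrow\frac15$.

**Lower bound.** The construction resembles those for continued fractions with fast growing partial quotients [Łu]. Fix $\varrho>2$.

We carry along a marked pair $\pm x$ of real one-step centres, and put $W=a|x|D_x$. Start with any real tile of large level and any such pair.

*If $l$ is not a square,* pass to the high tile with $N=1$ and $x_*=\pm x$. Mark the immediate centres of the next level. By (4.1), $W'\asymp a'|v|\asymp W$.

*If $l=k^2$,* choose any integer $N\in[e^{\varrho^k},2e^{\varrho^k}]$. Pass to the real low tile with this $N$ in which $u$ lies in a marked piece and $g(u)\in U'$. Provided $\Lambda_l=o(\varrho^k)$, this level is a gate with $Z\asymp N$.

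By (6.1), the derivative through the gate is bounded. After the gate, (4.1) shows that $|D\Gamma^j(t)/t_j|$ doubles at each step, up to summable errors. Therefore $D_*\lesssim W\log W$.

The extension of $\gamma'$ takes one of the values $\pm x_*$ at two real points $\pm x'$. These are one-step centres, and we mark them. Since $|x_*|$ and $|v'|$ are $O(1/a)$, we get
$$W'\lesssim(a'/a)D_*\lesssim(W\log W)^2.$$

At every level $a|x|\gtrsim1$, so $a'/a\lesssim W\log W$. By induction, $\log W=O(2^k)$ and $\Lambda=O(k2^k)$ up to level $(k+1)^2$. This justifies the proviso above. By Lemma 6.4,
$$\log\frac1{|\Delta^{l}|}=3\sum_{j\le k}\varrho^j+o(\varrho^k)\qquad\text{for }k^2<l\le(k+1)^2 .$$
Thus $m_l\le\log(1/|\Delta^{l+1}|)+O(1)=O(\varrho^{\sqrt l})$. So every parameter in the resulting Cantor set has subexponential growth.

At the $k$-th gate, each interval of the construction splits into $n_k\asymp e^{\varrho^k}$ intervals. By (P2), they are separated by gaps of length at least $\delta_k=\exp(-3\sum_{j\le k}\varrho^j-o(\varrho^k))$. By [F, Example 4.6], such a Cantor set has dimension at least
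$$\liminf_{k\to\infty}\frac{\log(n_1\cdots n_{k-1})}{-\log(n_k\delta_k)}=\frac1{2\varrho+1}.$$
Letting $\varrho\downarrow2$ completes the proof. ∎
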